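\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[headings]{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\sU}{\mathsf U}
\newcommand{\gl}{\lambda}
\newcommand{\go}{\omega}
\newcommand{\gep}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\lint}{\llbracket}
\newcommand{\rint}{\rrbracket}
\newcommand{\tmix}{t_{\mathrm{mix}}^{N,k}}

\title[Sharp mixing time for ASEP in a random environment]{Sharp mixing time for the asymmetric simple exclusion process in a random environment}
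\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the exclusion process with $k\le N/2$ particles on $\lint 1,N\rint$, where a particle at $x$ jumps to the right at rate $\go_x$ and to the left at rate $1-\go_x$. The environment is IID and uniformly elliptic, and $\rho_1=(1-\go_1)/\go_1$ satisfies $\bbE[\log\rho_1]<0$ and $\bbE[\rho_1^\gl]=1$ for some $\gl>0$. We prove the conjecture of Lacoin and Yang that, with $N^{\beta+o(1)}$ particles, the mixing time is $N^{\max(1,\frac1\gl,\beta+\frac1{2\gl})+o(1)}$. More precisely, for $\gl\neq1$ and every $k$, it equals
$$N^{\max(1,\frac1\gl)}+kN^{\frac1{2\gl}}$$
up to a random factor of order one. For $\gl=1$ our upper bound loses a power of $\log N$ in the first term. When $\gl>1$ and the first term dominates, we prove cutoff at time $N/v$, where $v$ is the speed of a single particle.
\end{abstract}

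\maketitle

\section{Introduction}

\subsection{Overview}
On a segment of length $N$, the exclusion process with a constant bias mixes in a time of order $N$ \cite{BBHM,LL}. When the bias varies randomly from site to site and can change sign, the environment contains \emph{traps}, stretches along which particles must move against the drift. Lacoin and Yang \cite{LY} isolated three obstacles to mixing in this setting. Writing $H\approx\gl^{-1}\log N$ for the depth of the deepest trap, they are the following.
\begin{itemize}
\item[$(i)$] Crossing the segment takes a time of order $N$.
\item[$(ii)$] A lone particle needs a time $e^H$ to leave the deepest trap.
\item[$(iii)$] This trap transmits a current of order at most $e^{-H/2}$, so that $k$ particles need a time $ke^{H/2}$ to pass it.
\end{itemize}
They deduced a lower bound on the mixing time, conjectured that its exponent is the right one, and proved an upper bound $N^C$ with a non-optimal constant $C$.

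\subsection{The questions}
Their work leaves three questions open.
\begin{itemize}
\item[(A)] Are $(i)$--$(iii)$ the only obstacles, as far as the exponent is concerned?
\item[(B)] If so, does the mixing time carry logarithmic corrections?
\item[(C)] Is there a cutoff?
\end{itemize}
We answer (A) positively for all values of the parameters. We show that there is no logarithmic correction when $\gl\ne1$. We settle (C) in the phases governed by $(i)$ and by $(ii)$, again for $\gl\neq1$.

\section{Model and results}

\subsection{The exclusion process in an environment $\go$}
Let $(\go_x)_{x\in\bbZ}$ be IID with law $\bbP$, and set $\rho_x=(1-\go_x)/\go_x$. Throughout the paper we assume that, for some $\alpha\in(0,1/2)$,
\begin{equation}\label{hyp}
\bbP(\go_1\in[\alpha,1-\alpha])=1,\qquad \bbE[\log\rho_1]<0,\qquad \bbP(\go_1<1/2)>0 .
\end{equation}
There is then a unique $\gl\in(0,\infty)$ with $\bbE[\rho_1^\gl]=1$. If $\gl>1$, a single particle on $\bbZ$ has speed $v=(1-\bbE[\rho_1])/(1+\bbE[\rho_1])>0$ \cite{Sol}.

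A configuration on an integer interval $I$ is an element $\xi\in\{0,1\}^I$, whose ones are particles and whose zeros are holes. Across each bond $(x,x+1)$ of $I$, a particle jumps to the right at rate $p_x=\go_x$ and to the left at rate $p'_x=1-\go_{x+1}$, provided that its target is empty. Define the potential by $V(1)=0$ and $V(x+1)-V(x)=\log(p'_x/p_x)$. For a given number of particles, the process is reversible for
$$\pi(\xi)\propto\exp\Big(-\sum_{x\in I}V(x)\xi(x)\Big).$$
We write $P_t$ for its semigroup, and $\bP,\bE$ for probability and expectation in a fixed environment. For $I=\lint1,N\rint$ and $k$ particles, set
$$d(t)=\max_\xi\|P_t(\xi,\cdot)-\pi\|_{\mathrm{TV}},\qquad \tmix(\gep)=\inf\{t:d(t)\le\gep\},\qquad\tmix=\tmix(1/4).$$

\subsection{Results}

\begin{theorem}\label{th:main}
Assume \eqref{hyp}. For every $\gep>0$ there is $C$ such that, for all large $N$ and every $k\in\lint1,N/2\rint$, the following holds with $\bbP$-probability at least $1-\gep$. If $\gl\ne1$,
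$$C^{-1}\Big(N^{\max(1,\frac1\gl)}+kN^{\frac1{2\gl}}\Big)\le\tmix\le C\Big(N^{\max(1,\frac1\gl)}+kN^{\frac1{2\gl}}\Big).$$
If $\gl=1$,
$$C^{-1}\big(N+k\sqrt N\big)\le\tmix\le C\big(N(\log N)^{30}+k\sqrt N\big).$$
\end{theorem}

The conjecture of \cite[Section 2.5]{LY} follows at once.

\begin{corollary}
If $k=k_N\le N/2$ and $\log k/\log N\to\beta\in[0,1]$, then in $\bbP$-probability
$$\lim_{N\to\infty}\frac{\log\tmix}{\log N}=\max\Big(1,\frac1\gl,\beta+\frac1{2\gl}\Big).$$
\end{corollary}

Our second result concerns the shape of the relaxation.

\begin{theorem}\label{th:cutoff}
Assume \eqref{hyp} and let $k=k_N\le N/2$.
\begin{itemize}
\item[(a)] If $\gl>1$ and $k=o(N^{1-\frac1{2\gl}})$, then $\tmix(\gep)/N\to1/v$ in $\bbP$-probability for every $\gep\in(0,1)$.
\item[(b)] If $\gl<1$ and $k=O(N^{\frac1{2\gl}})$, there is no cutoff:
$$\lim_{\gep\to0}\liminf_{N\to\infty}\bbP\big(\tmix(\gep)\ge2\tmix\big)=1.$$
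\end{itemize}
\end{theorem}

\subsection{Related work}
For $k=1$, Gantert and Kochler \cite{GK} proved cutoff when $\gl>1$ and its absence when $\gl<1$. Schmid \cite{Sch} considered $\gl>1$ with a positive density of particles and obtained a lower bound $N^{1+c}$. The best previous bounds appear to be those of \cite{LY}: with high probability,
$$c\max\Big(N,\ N^{\frac1\gl}(\log N)^{-\frac2\gl},\ kN^{\frac1{2\gl}}(\log N)^{-2-\frac2\gl}\Big)\le\tmix\le N^{C}.$$
In the physics literature, the square root in $(iii)$ was computed for a homogeneous reversed bias in \cite{BECE}, and predicted for site disorder in \cite{JSI}.

We use the censoring inequality of Peres and Winkler \cite{PW} in the form given to it in \cite{LY}. The monotonicity of the density, on which Section \ref{sec:local} rests, is also central in \cite{PW}. Lemma \ref{lem:flow} is an $L^1$ variant of the path method \cite{DS}. A Poincar\'e inequality for monotone functions was recently used for the random-cluster dynamics in \cite{FGZ}. The exponential weights of Proposition \ref{pr:transport} are inspired by G\"artner's transform \cite{Gar}, which serves in the homogeneous case in \cite{LP,LL}. The comparison in Proposition \ref{pr:lower} refines those of \cite{Sch,LY}.

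\subsection{Interpretation and open problems}
The upper bound comes from the following picture. Started from the leftmost configuration, the process carries a nonnegative net current along every edge of the configuration space. This bounds the probability of a configuration by the currents along a path that lowers its energy. In a trap of depth $H$ which is supplied with particles on its left and holes on its right, either a particle sits above mid-height or a hole sits below it. One of the two can therefore escape at a cost $e^{H/2}$. We send the particles through all the traps in parallel, in batches. A few particles stay behind in each deep trap, and they are collected later at slower and slower rates.

Two points remain open. For $\gl=1$ and $k\ll\sqrt N(\log N)^{30}$ we determine the order only up to a power of $\log N$; we expect it to be $N\log N+k\sqrt N$. We also expect cutoff when $kN^{1/(2\gl)}$ is the dominant term, but we do not prove it.

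\subsection*{Organization}
Section \ref{sec:prelim} collects preliminaries. Section \ref{sec:local} contains three estimates for the process on an interval. The lower and upper bounds of Theorem \ref{th:main} are proved in Sections \ref{sec:lower} and \ref{sec:upper}, and Theorem \ref{th:cutoff} in Section \ref{sec:cutoff}.

\subsection*{Notation}
We set $K=(1-\alpha)/\alpha$, so that $|V(x+1)-V(x)|\le\log K$. All intervals are intervals of integers. We fix $\gep>0$ and take $N$ large. The constants $c,C$ may depend on $\bbP$ and $\gep$, and may change from line to line. We freely discard finitely many sets of environments of probability at most $\gep$ each. Statement numbers in \cite{LY} refer to the arXiv version of February 2021.

\section{Technical preliminaries}\label{sec:prelim}

\subsection{Partial order and symmetry}
Let $h_\xi(x)$ be the number of particles of $\xi$ at sites $\le x$, and let $\bar\xi(j)$ be the position of the $j$-th particle from the left. We write $\xi\le\xi'$ when $h_\xi\ge h_{\xi'}$. The extremal configurations $\xi_{\min}$ and $\xi_{\max}$ have all their particles packed to the left and to the right respectively. Attaching to each bond two Poisson clocks, of rates $p_x$ and $p_x'$, gives a coupling that preserves the order.

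If $I$ carries $b$ holes, the \emph{defect} $\delta(\xi)$ is the number of particles in the first $b$ sites of $I$. It is also the number of holes in the remaining sites. We have
\begin{equation}\label{defect}
\max_x\big(h_\xi(x)-h_{\xi_{\max}}(x)\big)=\delta(\xi),\qquad\sum_x\big(h_\xi(x)-h_{\xi_{\max}}(x)\big)\ge\delta(\xi)^2,
\end{equation}
because the sum counts the pairs formed by a particle and a hole on its right.

The \emph{mirror} map $\xi\mapsto1-\xi(-\,\cdot)$ exchanges particles and holes and preserves the order and the defect. It gives an exclusion process with reflected bond rates and potential $-V(-\,\cdot)$.

\subsection{Censoring}
A \emph{scheme} is a modification of the dynamics of the following kind. A set of bonds, which is a deterministic piecewise constant function of time, is blocked. Moreover, at finitely many deterministic times, the current configuration $\xi$ is replaced by some $Q(\xi)\le\xi$. Let $T_{\max}$ be the hitting time of $\xi_{\max}$ for the original process started from $\xi_{\min}$.

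\begin{proposition}[{\cite[Propositions 3.2, 3.3 and 6.1]{LY}, \cite{PW}}]\label{pr:censor}
A scheme started from $\xi_{\min}$ is at $\xi_{\max}$ at time $t$ with probability at most $P_t(\xi_{\min},\xi_{\max})$. Moreover, for every integer $n\ge1$,
$$d(nt)\le\bP(T_{\max}>nt)\le\big(1-P_t(\xi_{\min},\xi_{\max})\big)^n.$$
\end{proposition}

Schemes can be concatenated, run in parallel on disjoint intervals, and prolonged by blocking all bonds. Whenever the configuration is known to dominate some $\zeta$ outside an exceptional event, we may replace it by $\zeta$ outside that event.

\subsection{Estimates on the potential}
A \emph{rise} is a pair $x\le y$, and its height is $V(y)-V(x)$. Two rises are \emph{disjoint} if the corresponding intervals share at most an endpoint. Set
$$A_x=\sum_{u\le x}e^{V(x)-V(u)},\qquad B_x=\sum_{u\ge x}e^{V(u)-V(x)},\qquad\tilde A_x=\Big(\sum_{u\le x}e^{\frac{V(x)-V(u)}2}\Big)^2,$$
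where $u$ ranges over $\bbZ$, and define $\tilde B_x$ in the same way from $B_x$. The mirror map exchanges $A$ with $B$ and preserves the heights of rises.

Let $S_0=0$ and $S_x-S_{x-1}=\log\rho_x$. Then $V(y)-V(x)$ and $S_y-S_x$ differ by at most $\log K$. In the next two proofs we thus replace $V$ by $S$, which only affects constants and makes $A_x$ and $B_x$ independent. Since $e^{\gl S_n}$ is a martingale and $\bbE[\rho_1^{\gl/2}]<1$, there is $c_0>0$ such that for $s,d\ge0$
\begin{equation}\label{chernoff}
\bbP\Big(\sup_{n\ge0}S_n\ge s\Big)\le e^{-\gl s},\qquad\bbP\big(\exists n\ge d:S_n\ge-c_0n-s\big)\le Ce^{\gl s/2-cd}.
\end{equation}
The following tail bounds are classical \cite{Kes}. We include a proof that covers the lattice case.

\begin{lemma}\label{lem:tail}
For $t\ge2$, each of $A_0,B_0,\tilde A_0,\tilde B_0$ exceeds $t$ with probability at most $Ct^{-\gl}$, and $\bbP(A_0B_0>t)\le Ct^{-\gl}\log t$.
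\end{lemma}

\begin{proof}
For $s\in\mathbb R$ let $n_s=\#\{n\ge0:S_n\ge s\}$, and let $T$ be the first time at which $S_T\ge s$. The Markov property and \eqref{chernoff} give
$$\bbP(n_s>d)\le Ce^{-cd}\,\bbE\big[e^{\gl(S_T-s)};T<\infty\big]\le Ce^{-\gl s-cd}.$$
Hence, outside an event of probability $Ct^{-\gl}$, we have $\sup_n S_n\le\log t$ and $n_{\log t-i-1}\le e^{i/4}$ for all $i\ge0$. In that case $\sum_ne^{S_n/2}\le\sqrt t\sum_ie^{-i/4}\le5\sqrt t$. This bounds $\tilde B_0\ge B_0$, and $\tilde A_0\ge A_0$ is treated in the same way. The last claim follows by independence.
\end{proof}

We set
$$L_0=N^{\frac1{100\max(1,\gl)}},\qquad H_2=\frac{2\log N}{3\gl},\qquad H_3=\frac{2\log N}{5\gl},\qquad q=\lceil C_0\log N\rceil,$$
where $C_0\ge4/c_0$ is a large constant.

\begin{proposition}\label{pr:env}
There is $M=M(\gep)\ge1$ such that, with probability at least $1-\gep$, the following hold in $\lint1,N\rint$.
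\begin{itemize}
\item[(E1)] If $y-x\ge q$, then $V(y)-V(x)\le-c_0(y-x)\le-4\log N$.
\item[(E2)] No interval of at most $L_0$ sites contains two disjoint rises higher than $H_2$, or three disjoint rises higher than $H_3$.
\item[(E3)] Every interval $I$ of at most $L_0$ sites satisfies $\sum_{x\in I}\min(A_x,B_x)\le\tau_0:=MN^{\frac1{2\gl}}$.
\item[(E4)] Each of $[1,N/4]$ and $(N/2,3N/4]$ contains a rise of height at least $\gl^{-1}\log N-M$.
\end{itemize}
\end{proposition}

\begin{proof}
(E1) follows from \eqref{chernoff} and a union bound. For (E2), sum over the left endpoints of the rises. By \eqref{chernoff} and independence, the failure probability is at most $CNL_0N^{-4/3}+CNL_0^2N^{-6/5}=o(1)$.

For (E3), let $Y_x=\min(A_x,B_x)$, so that $\bbP(Y_0>t)\le Ct^{-2\gl}$. We claim that for $d\ge1$
\begin{equation}\label{pair}
\bbP(Y_0>t,\ Y_d>t)\le Ct^{-2\gl}\big(e^{-cd}+t^{-\gl}\big).
\end{equation}
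On this event $A_0>t$ and $B_d>t$. As $B_0=\sum_{0\le u<d}e^{S_u}+e^{S_d}B_d$ exceeds $t$, we also have
$$\sum_{0\le u<d}e^{S_u}>t/2,\qquad\text{or}\qquad S_d\ge-c_0d,\qquad\text{or}\qquad B_d>te^{c_0d}/2.$$
Since $A_0$, $(S_u)_{0\le u\le d}$ and $B_d$ are independent, \eqref{pair} follows.

Put $s_i=2^{-i}N^{1/(2\gl)}$ for $0\le i\le\lceil\log_2L_0\rceil$, and let $m\ge1$. Consider the event that $\max_x Y_x\le ms_0$ and that, for each $i$, no two sites with $Y>s_i$ are at a distance in $(m2^{i/2},L_0]$. By \eqref{pair}, its complement has probability at most
$$Cm^{-2\gl}+C\sum_{i\ge0}2^{2\gl i}e^{-cm2^{i/2}}+CL_0^{1+3\gl}N^{-1/2},$$
which is small for large $m$ and $N$. On this event $I$ has at most $m2^{i/2}+1$ sites with $Y>s_i$, and the sites with $Y\le s_0/L_0$ contribute at most $s_0$. Summing over $i$ gives $\sum_IY_x\le Cm^2s_0$.

For (E4), let $T$ be the first time at which $S_T<0$. By optional stopping,
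$$1\le K^\gl e^{\gl s}\,\bbP\Big(\max_{n<T}S_n\ge s\Big)+\bbE[e^{\gl S_T}]\qquad(s>0).$$
Thus an excursion of $S$ above its running minimum reaches height $s$ with probability at least $ce^{-\gl s}$. These excursions are IID with finite mean length, so with probability $1-o(1)$ each of the two intervals contains $cN$ of them.
\end{proof}

From now on (E1)--(E4) are assumed. Properties (E1)--(E3) are invariant under the mirror map.

\subsection{Equilibrium estimates}
Let $\xi^{x,y}$ be $\xi$ with the contents of $x$ and $y$ exchanged. If $\xi(x)=1$ and $\xi(y)=0$, then $\pi(\xi)=e^{V(y)-V(x)}\pi(\xi^{x,y})$. By (E1), the $\pi$-probability that some particle has a hole at distance at least $q$ on its right is at most $N^{-2}$. Hence, on $\lint1,N\rint$ with $k$ particles,
\begin{equation}\label{equil}
\pi\big(\delta(\xi)\le q\text{ and }\bar\xi(1)>N-k-q\big)\ge1-N^{-2}.
\end{equation}
Let $\cA_r$ be the set of configurations that are empty on $\lint1,N-k-r\rint$ and full on $\lint N-k+r,N\rint$. By \cite[Lemmas 2.3 and 6.4]{LY}, there are $r$ and $c>0$ such that for all $N$ and $k\le N/2$, with probability at least $1-\gep$,
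\begin{equation}\label{top}
\pi(\cA_r)\ge1-\gep,\qquad\pi(\xi_{\max})\ge c.
\end{equation}
We assume this as well. Finally, we shall apply on one short interval the polynomial bound \cite[Theorem 2.4]{LY}: for some $C_*=C_*(\bbP)$,
\begin{equation}\label{poly}
\lim_{N\to\infty}\ \min_{k\le N/2}\bbP\big(\tmix\le N^{C_*}\big)=1.
\end{equation}

\section{Bounds for the process on an interval}\label{sec:local}

In this section $I\subset\lint1,N\rint$ is an interval, and $\mu_t$ is the law at time $t$ of the process on $I$ started from $\xi_{\min}$. We only use ellipticity and (E1)--(E3), so every statement has a mirror version.

\subsection{Currents and paths}
By reversibility, $f_t(\xi):=\mu_t(\xi)/\pi(\xi)=P_t(\xi,\xi_{\min})/\pi(\xi_{\min})$. Hence $f_t$ is non-increasing for the partial order. An \emph{edge} is a pair $e=(e^-,e^+)$ of configurations, where $e^+$ is obtained from $e^-$ by a right jump across a bond $(u,u+1)$; we write $u=u(e)$. Its current satisfies
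\begin{equation}\label{current}
\cJ_t(e):=\mu_t(e^-)p_u-\mu_t(e^+)p'_u=\pi(e^-)p_u\big(f_t(e^-)-f_t(e^+)\big)\ge0 .
\end{equation}
For every function $\Phi$,
\begin{equation}\label{deriv}
\frac{d}{dt}\mu_t(\Phi)=-\sum_e\cJ_t(e)\big(\Phi(e^-)-\Phi(e^+)\big).
\end{equation}
In particular, the probability of an increasing event is non-decreasing in $t$.

A \emph{particle move} for $\xi$ consists of a particle $x$ and a hole $y>x$ such that $V(x)-V(y)\ge4\log N$, and such that $x$ maximizes $V$ among the particles in $\lint x,y\rint$. We attach to it a path $\Gamma_\xi$ from $\xi$ to $\xi^{x,y}$. Let $u_0=x$, and let $u_1<\dots<u_n=y$ be the holes of $\xi$ in $(x,y]$. To go from $\xi^{x,u_i}$ to $\xi^{x,u_{i+1}}$, the particles at $u_{i+1}-1,\dots,u_i$ make one step to the right, in this order. Each bond of $\lint x,y\rint$ is thus used once.

The \emph{weight} of a step $e\in\Gamma_\xi$ is $\pi(\xi)/\pi(e^-)$. For the step across $(w-1,w)$, with $u_i<w\le u_{i+1}$, it equals $e^{V(u_i)-V(x)+V(u_{i+1})-V(w)}$. There are two kinds of steps.
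\begin{itemize}
\item If $u_{i+1}=u_i+1$, the step is \emph{free}. Its weight is $e^{V(u(e))-V(x)}$, and $\xi$ is determined by $e$ and $x$.
\item Otherwise it is a \emph{pushing} step. Then $u_i+1$ is a particle of $\xi$, so $V(u_i)\le V(x)+\log K$ and the weight is at most $Ke^{V(u_{i+1})-V(w)}$. The configuration $\xi$ is determined by $e$ and $(x,u_i,u_{i+1})$.
\end{itemize}
\emph{Hole moves} and their paths are the mirror images of particle moves and their paths.

\begin{lemma}\label{lem:flow}
Let $G$ be a set of configurations. Assign a move to every $\xi\notin G$, and let $W(e)$ be the sum of the weights of $e$ over all the paths that contain it. If $\Phi>0$ satisfies $\Phi(\xi)\le3\Phi(\zeta)$ for all $\xi\notin G$ and all $\zeta$ on $\Gamma_\xi$, then
$$\mu_t(\Phi\ind_{G^c})\le3N^{-2}\mu_t(\Phi)+\frac3\alpha\sum_eW(e)\Phi(e^-)\cJ_t(e).$$
\end{lemma}

\begin{proof}
Summing the increments of $f_t$ along $\Gamma_\xi$ gives
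$$\mu_t(\xi)=e^{V(y)-V(x)}\mu_t(\xi^{x,y})+\sum_{e\in\Gamma_\xi}\frac{\pi(\xi)}{\pi(e^-)p_{u(e)}}\,\cJ_t(e).$$
Multiply by $\Phi(\xi)$, use \eqref{current}, and sum over $\xi\notin G$. We have $e^{V(y)-V(x)}\le N^{-4}$, and each configuration is the endpoint of at most $N^2$ paths.
\end{proof}

\subsection{Sorting a short interval}
The next statement is the one that produces the rate $N^{-1/(2\gl)}$. It holds for any number of particles.

\begin{proposition}\label{pr:sort}
Let $(\log N)^4\le\ell\le L_0/3$ and $|I|\le3\ell$. For $t\ge C\ell\tau_0$ we have $\mu_t(\delta>\ell^{2/3})\le N^{-5}$.
\end{proposition}

\begin{proof}
Relabel $I$ as $\lint1,L\rint$. Let $z_1$ be the first site such that $\lint1,z_1\rint$ contains a rise higher than $H_3$, and $z_2$ the first site such that $\lint z_1,z_2\rint$ does. Set them equal to $L$ if there is no such site. By (E2), none of the three \emph{zones} $\lint1,z_1\rint$, $\lint z_1,z_2\rint$, $\lint z_2,L\rint$ contains a rise higher than $H_3+\log K$.

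Call $\xi$ \emph{easy} if one zone contains a particle $x_0$ and a hole $y\ge x_0+q$. Call it \emph{critical} if $\lint z_1-q,z_1\rint$ and $\lint z_2,z_2+q\rint$ are contained in $I$, the first being full and the second empty. Let $G=\{\delta\le11q\}$.

\smallskip\noindent\emph{Step 1: every $\xi\notin G$ is easy or critical.}
At most $8q+2$ sites lie within distance $2q$ of $\{z_1,z_2\}$. As $\delta(\xi)>11q$, there are a particle $x$ and a hole $y\ge x+q$ outside this set. Suppose that $\xi$ is not easy, so that $x$ and $y$ are in different zones. If $x$ were in the second zone, $y$ would be in the third. This would force $z_2$ to be a hole, and $(x,z_2)$ would make $\xi$ easy. So $x$ is in the first zone, and by symmetry $y$ is in the third. Since $\xi$ is not easy, $\lint z_1-q,z_1\rint$ is then full and $\lint z_2,z_2+q\rint$ is empty.

\smallskip\noindent\emph{Step 2: choice of the moves.}
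If $\xi$ is easy, move to $y$ a particle of $\lint x_0,y\rint$ at which $V$ is maximal. This is a particle move by (E1), and all its steps have weight at most $Ce^{H_3}$.

Otherwise $\xi$ is critical, so there is $w\in[z_1,z_2)$ with $\xi(w)=1$ and $\xi(w+1)=0$. Let $K_1=(1+K)^2$. Since $A_{w+1}\le(1+K)A_w$ and $B_w\le(1+K)B_{w+1}$, we have
$$B_w\le K_1A_w\qquad\text{or}\qquad A_{w+1}\le K_1B_{w+1}.$$
In the first case, let $x$ maximize $V$ among the particles of $\lint w,z_2\rint$, and move it to $z_2+q$. From $x\ge w$ and $V(x)\ge V(w)$ we get $B_x\le B_w$ and $A_x\ge A_w$, hence $B_x\le K_1A_x$. The pushing steps take place in the second zone, so their weights are at most $Ce^{H_3}$. In the second case we use the mirror image of this move.

It follows that $W(e)\le W_{u(e)}$, where
$$W_u=CL^3e^{H_3}+\sum_{x\in I:\ x\le u,\ B_x\le K_1A_x}e^{V(u)-V(x)}+\sum_{y\in I:\ y>u,\ A_y\le K_1B_y}e^{V(y)-V(u+1)}.$$
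Summing over the bonds and using (E3) together with $L_0^4e^{H_3}\le N^{1/(2\gl)}$, we obtain
$$\Sigma:=\sum_uW_u\le CL^4e^{H_3}+2K_1\sum_{x\in I}\min(A_x,B_x)\le C\tau_0 .$$

\smallskip\noindent\emph{Step 3: a differential inequality.}
Set
$$w_u=\frac{W_u}{2\Sigma}+\frac1{2L},\qquad\Phi(\xi)=\exp\Big(\sum_uw_u\big(h_\xi(u)-h_{\xi_{\max}}(u)\big)\Big).$$
Since $\sum_uw_u\le1$ and a path uses each bond at most once, Lemma \ref{lem:flow} applies. By \eqref{defect} we have $e^{\delta^2/(2L)}\le\Phi\le e^\delta$. Also
$$\Phi(e^-)-\Phi(e^+)\ge\tfrac12w_{u(e)}\Phi(e^-)\ge\frac{W(e)}{4\Sigma}\Phi(e^-).$$
Together with \eqref{deriv}, this yields
$$\mu_t(\Phi)\le e^{11q}+\frac12\mu_t(\Phi)-\frac{12\Sigma}\alpha\,\frac d{dt}\mu_t(\Phi).$$
Therefore $\mu_t(\Phi)\le2e^{11q}+e^{L-\alpha t/(24\Sigma)}\le3e^{11q}$ for $t\ge C\ell\tau_0$. Markov's inequality gives $\mu_t(\delta>\ell^{2/3})\le3\exp(11q-\ell^{1/3}/6)\le N^{-5}$.
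\end{proof}

\subsection{Crossing an interval without deep traps}
Let $t_x=A_x/p_x$, the mean time that a single particle on $\bbZ$ needs to go from $x$ to $x+1$. Fix $c_1\in(0,1)$ with $K^{c_1}\le e^{c_0/2}$.

\begin{proposition}\label{pr:transport}
Let $\ell\ge(\log N)^4$ and $R\ge1$. Suppose that $A_xB_x\le\tau$ on $I$ and that $I$ carries $a\le c_1\ell$ particles. At any time
$$t\ge(1+1/R)\sum_{x\in I}t_x+CR\ell\tau,$$
all the particles are in the last $\ell$ sites of $I$ with probability at least $1-N^{-5}$.
\end{proposition}

\begin{proof}
Relabel $I$ as $\lint1,L\rint$, with $L>\ell$. Let $\mathcal L$ be the generator of the process and $\mathcal L_1$ that of a single particle on $I$. For non-increasing $\psi$, set $\Psi(\xi)=\sum_jK^j\psi(\bar\xi(j))$. Then
\begin{equation}\label{hopf}
\mathcal L\Psi(\xi)\le\sum_jK^j(\mathcal L_1\psi)(\bar\xi(j)).
\end{equation}
Indeed, the right side minus the left side is a sum over adjacent pairs of particles. If $j$ and $j+1$ occupy $x$ and $x+1$, their two forbidden jumps contribute $K^j(Kp'_x-p_x)(\psi(x)-\psi(x+1))\ge0$.

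Apply \eqref{hopf} at each time $s\in[0,t]$ to the non-increasing function $\psi_s=e^{(t-s)\mathcal L_1}\ind_{\lint1,L-\ell\rint}$. It shows that $\mu_s(\Psi_s)$ is non-increasing in $s$. If $X$ is a single particle started at $1$, we deduce that
\begin{equation}\label{onepart}
\mu_t\big(\bar\xi(1)\le L-\ell\big)\le aK^a\,\bP(X_t\le L-\ell).
\end{equation}
Let $T$ be the hitting time of $L$ by $X$. A particle started at $L$ dominates a stationary one, so (E1) gives $\bP(X_t\le L-\ell)\le\bP(T>t)+Ne^{-c_0\ell}$.

We use two classical facts on birth and death chains. First, $T$ is distributed as a sum of independent exponential variables, whose rates $\gamma_1\le\gamma_2\le\cdots$ are the eigenvalues of $-\mathcal L_1$ killed at $L$ \cite{Fill}. Second, Hardy's inequality \cite{Mic} gives
$$\frac1{\gamma_1}\le4\max_{z<L}\ \sum_{x=1}^ze^{-V(x)}\sum_{u=z}^{L-1}\frac{e^{V(u)}}{p_u}\le\frac{4\tau}\alpha .$$
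For $\gamma=\alpha/(4\tau(R+1))$ we get
$$\bE[e^{\gamma T}]=\prod_i(1-\gamma/\gamma_i)^{-1}\le\exp\big(\gamma(1+1/R)\bE[T]\big).$$
Since $\bE[T]\le\sum_It_x$, we have $\bP(T>t)\le e^{-c_0\ell}$ when $C$ is large. Thus \eqref{onepart} is at most $2N^2e^{-c_0\ell/2}\le N^{-5}$.
\end{proof}

\subsection{Crossing an arbitrary interval with few particles}

\begin{proposition}\label{pr:few}
Suppose that $I$ carries $a$ particles and that $L:=aq+1\le L_0$. Let $G$ be the event that all of them are in the last $aq$ sites of $I$. Then
$$\mu_t(G^c)\le3N^{-2}+\frac Ct\Big(\sum_{u\in I}\tilde A_u+aL^4\sum_{u\in I}\min(A_u,e^{H_2})\Big).$$
\end{proposition}

\begin{proof}
For $\xi\notin G$, some particle is followed by $q$ holes in $I$. Let $j$ be the smallest label of such a particle and let $y=\bar\xi(j)+q$. Then $\lint\bar\xi(1),y\rint$ has at most $L$ sites.

If $\lint\bar\xi(j),y\rint$ contains no rise higher than $H_2$, move particle $j$ to $y$. Otherwise, by (E2), $\lint\bar\xi(1),\bar\xi(j)\rint$ contains no such rise. We then move to $y$ the particle $x$ at which $V$ is maximal among the first $j$. In this second case, call \emph{main steps} the steps with $u(e)>\bar\xi(j)$.

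Any other step, in either case, has weight at most $C\min(A_w,e^{H_2})$ for some $w\in I$ within distance $L$ of $u(e)$. A given edge is such a step for at most $CL^3$ configurations.

A main step across $(u,u+1)$ is free and has weight $e^{V(u)-V(x)}$. It is made by the particle with label $j$, and by the choice of $x$,
$$j\le n_u(x):=\#\{x'\in I:x'\le u,\ V(x')\le V(x)\}.$$
Let $W(u,j)$ be the maximum of $W(e)$ over the edges in which particle $j$ crosses $(u,u+1)$. The main steps contribute to $\sum_jW(u,j)$ at most
$$\sum_{x\in I,\ x\le u}n_u(x)e^{V(u)-V(x)}\le\sum_{x,x'\le u}e^{V(u)-\frac{V(x)+V(x')}2}=\tilde A_u .$$
Hence $\sum_{u,j}W(u,j)$ is at most $C$ times the bracket in the statement.

By \eqref{deriv}, the sum of the currents through the edges of type $(u,j)$ is $\frac d{ds}\mu_s(\bar\xi(j)>u)$, whose integral is at most $1$. Integrate Lemma \ref{lem:flow}, with $\Phi=1$, over $s\in[0,t]$. As $\mu_s(G^c)$ is non-increasing, the result follows.
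\end{proof}

\section{Lower bounds on the mixing time}\label{sec:lower}

The bound $\tmix\ge N/16$ is \cite[Proposition 2.1]{LY}. We need the two other bounds of \cite{LY} without their logarithmic factors.

\begin{proposition}\label{pr:lower}
For every $\gep'\in(0,1/2)$ we have $\tmix(\gep')\ge cN^{1/\gl}\log\frac1{2\gep'}$, with $c$ independent of $\gep'$. If $k\ge100q$, then $\tmix\ge ckN^{1/(2\gl)}$.
\end{proposition}

For $k<100q$ we have $kN^{1/(2\gl)}\le N^{1/\gl}$. The lower bounds of Theorem \ref{th:main} therefore follow.

\begin{proof}
Let $(x,y)$ be the rise in $[1,N/4]$ given by (E4), and let $H$ be its height. Put $E=\{\bar\xi(1)\le y\}$, so that $\pi(E)\le1/2$ by \eqref{equil}. Moving the first particle from $y$ to $x$ shows that the Dirichlet form of $\ind_E$ is at most $\pi(\bar\xi(1)=y)\le e^{-H}\pi(E)$. The spectral gap is thus at most $2e^{-H}$. The first claim follows from $\tmix(\gep')\ge\mathrm{gap}^{-1}\log\frac1{2\gep'}$ \cite[Theorem 12.5]{LPbook}.

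Now let $(x,y)$ be the rise in $(N/2,3N/4]$, again with height $H$. By (E1), $y-x<q$. Let $\sigma$ be the process on $\lint1,N\rint$ started from $\xi_{\min}$. Let $\tilde\sigma$ be the process on $\lint x,y\rint$ driven by the same clocks, and started from the product measure in which $u$ is occupied with probability
$$\Big(1+e^{V(u)-\frac{V(x)+V(y)}2}\Big)^{-1}.$$
This measure is stationary. Each of the events $\{\tilde\sigma_t(x)=0\}$ and $\{\tilde\sigma_t(y)=1\}$ has probability at most $e^{-H/2}$. Consider
$$D_t=\max_{x-1\le u\le y}\big(h_{\tilde\sigma_t}(u)-h_{\sigma_t}(u)\big).$$
If the maximum is attained at $u$, then $\tilde\sigma(u)\ge\sigma(u)$ when $u\ge x$, and $\tilde\sigma(u+1)\le\sigma(u+1)$ when $u<y$. Consequently the clocks inside $\lint x,y\rint$ cannot increase $D$. A jump from $x-1$ to $x$ can increase it only if $\tilde\sigma(x)=0$, and a jump from $y$ to $y+1$ only if $\tilde\sigma(y)=1$. Since $D_0\le q-k$ and $D_t\ge-h_{\sigma_t}(x-1)$, we get
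$$\bE\big[k-h_{\sigma_t}(x-1)\big]\le q+2te^{-H/2}.$$
At time $t=ke^{H/2}/20$, the event $\{h(x-1)\le2k/3\}$ thus has probability at most $1/3$. On the other hand, by \eqref{equil}, with $\pi$-probability at least $1-N^{-2}$ we have $h(x-1)\le(k-N/4)_++q\le k/2+q\le 2k/3$. So $d(t)\ge1/2$.
\end{proof}

\section{Upper bound on the mixing time}\label{sec:upper}

We first state the effect of one passage of the particles through the system, and deduce the upper bound from it. The passage itself is constructed in Section \ref{sec:sweep}.

\subsection{Statement of the main step}
For $\tau\ge\tau_0$, call a site $x\in\lint1,N\rint$ \emph{deep} if $A_xB_x>\tau$. Let $\nu(\tau)$ be the number of deep sites. Given an integer $\ell$ with $(\log N)^4\le\ell\le L_0/3$, set
$$U(\tau)=\ell\tau\nu(\tau)+\sum_{x\in\lint1,N\rint\text{ not deep}}(A_x+B_x).$$

\begin{proposition}\label{pr:sweep}
Fix $R\ge1$. Let $I\subset\lint1,N\rint$ carry $a$ particles and at least $a$ holes, and let $\cT$ be the sum of $t_x$ over the non-deep sites of $I$. There is a scheme on $I$, started from $\xi_{\min}$, of duration at most
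\begin{equation}\label{duration}
(1+C/R)\,\cT+CR^2\tau\big(a+\ell\nu(\tau)+\ell\big),
\end{equation}
at the end of which, with probability at least $1-N^{-2}$,
\begin{equation}\label{left}
\delta\le C\ell^{-1/3}\big(a+U(\tau)/\tau\big)+C\ell .
\end{equation}
The constant $C$ does not depend on $R$.
\end{proposition}

With $R=1$ the duration is at most $C(a\tau+\ell\tau+U(\tau))$. By mirror symmetry, this version holds for any interval, with $a$ the smaller of the numbers of particles and holes.

\subsection{Proof of the upper bound in Theorem \ref{th:main}}\label{sec:iter}
We choose the parameters as follows.
\begin{itemize}
\item If $\gl\ne1$, let $\ell=\lceil N^\theta\rceil$ and $\sU=N^{\max(1,1/\gl)}$.
\item If $\gl=1$, let $\ell=\lceil(\log N)^4\rceil$ and $\sU=N\ell^2$.
\end{itemize}
Let $\kappa=2$ if $\gl\ge1$, and $\kappa=2/(1-\gl)$ if $\gl<1$. Below we need finitely many inequalities of the form $\ell^C\le N^c$, with exponents depending only on $\bbP$. We fix $\theta>0$ small enough for all of them to hold. Set
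$$\tau_j=\tau_0\ell^{j/8},\qquad J=\min\{j:\tau_j\ge\sU\ell^{-\kappa}\},\qquad r_j=k\ell^{-j/4}+\sU/\tau_{j+1}.$$
Then $J$ is bounded when $\gl\ne1$, and $J\le C\log N$ when $\gl=1$. Since $\sU\ge N^{\frac12+\frac1{2\gl}}$, we have $\ell^{J/4}=(\tau_J/\tau_0)^2\ge cN\ell^{-2\kappa}$. Hence
\begin{equation}\label{rJ}
r_J\le\ell^{2\kappa+1}.
\end{equation}

Let $j<J$. Lemma \ref{lem:tail} gives
\begin{equation}\label{nu}
\bbE[\ell\tau_j\nu(\tau_j)]\le CN\ell\tau_j^{1-\gl}\log N .
\end{equation}
For $\gl>1$ this is $o(N)$, and $\bbE[U(\tau_j)]\le CN$. For $\gl\le1$, the right side of \eqref{nu} also bounds $\bbE[U(\tau_j)]$, because $A_x,B_x\le\tau_j$ at non-deep sites. It is at most $C\sU\ell^{-1}\log N$ by the choice of $\kappa$ and $\sU$. In all cases, Markov's inequality allows us to assume that
\begin{equation}\label{sumU}
\sum_{j<J}U(\tau_j)\le C\sU .
\end{equation}
In particular, for $j<J$,
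\begin{equation}\label{gain}
\ell^{-1/3}\big(r_j+U(\tau_j)/\tau_j\big)+\ell\le C\ell^{-1/12}r_{j+1}.
\end{equation}

\smallskip\noindent\emph{Step 1: reducing the defect to $r_J$.}
Initially $\delta=k\le r_0$. Suppose that $\delta\le r_j$ for some $j<J$, and let $r=\min(k,\lfloor r_j\rfloor)$. Written as a word, the smallest configuration with $\delta\le r$ is $1^r0^{N-k-r}1^{k-r}0^r$. We replace the configuration by this one and apply Proposition \ref{pr:sweep}, with $R=1$ and $\tau=\tau_j$, to the first $N-k$ sites. This gives $h(N-k-r)\le s$, where $s\le\min(r,N-k-r)$ is a deterministic integer bounded as in \eqref{left}.

We then replace the configuration by $1^s0^{N-k-r-s}1^{k-s}0^{r+s}$. We apply the proposition again to the last $k+r$ sites, which carry at most $2r$ holes. This gives $h(N-k+s)\le s+s'$, with $s'$ bounded in the same way. By \eqref{gain}, we now have $\delta\le r_{j+1}$.

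The $J$ iterations fail with probability $o(1)$. By \eqref{sumU}, their total duration is at most
$$C\sum_{j<J}\big(r_j\tau_j+\ell\tau_j+U(\tau_j)\big)\le C(k\tau_0+J\sU).$$

\smallskip\noindent\emph{Step 2: bringing in the last particles and holes.}
Let $\sU'=\sU$ if $\gl\neq1$, and $\sU'=N(\log N)^{30}$ if $\gl=1$. We claim the following for any interval with $a\le\ell^{2\kappa+2}$ particles, started from $\xi_{\min}$. At time $C\sU'$, all the particles are in the last $a\ell$ sites with probability at least $9/10$.

If $\gl\ge1$, Lemma \ref{lem:tail} allows us to assume that
\begin{equation}\label{maxAB}
\max_{x\le N}A_xB_x\le N^{1/\gl}(\log N)^2,\qquad\sum_{x\le N}(A_x+B_x)\le C\sU .
\end{equation}
The claim then follows from Proposition \ref{pr:transport}, with $a\ell\le\ell^7$ in place of $\ell$.

If $\gl<1$, Lemma \ref{lem:tail}, truncation at $CN^{1/\gl}$ and Markov's inequality allow us to assume that
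$$\sum_{u\le N}\tilde A_u\le CN^{\frac1\gl},\qquad\sum_{u\le N}\min(A_u,e^{H_2})\le CN^{1+\frac23(\frac1\gl-1)},$$
and the same for $\tilde B$ and $B$. The last exponent is smaller than $1/\gl$, so the claim follows from Proposition \ref{pr:few}. In both cases the mirror claim holds too.

Let $r=\min(k,\lfloor\ell^{2\kappa+1}\rfloor)$. By \eqref{rJ} we may restart from $1^r0^{N-k-r}1^{k-r}0^r$. Applying the claim to the first $N-k$ sites, we obtain a configuration that dominates $0^{N-k-r\ell}1^k0^{r\ell}$. We restart from the latter and apply the mirror claim to the last $k+r\ell$ sites. With $u=r\ell^2$, the configuration is now empty to the left, and full to the right, of
$$I_*=(N-k-u,\ \min(N,N-k+u)].$$

\smallskip\noindent\emph{Step 3: conclusion.}
The interval $I_*$ is deterministic, and its length lies between $\ell^2$ and $2\ell^{2\kappa+3}$. At most half of its sites carry particles. By \eqref{poly} and stationarity of $\go$, we may assume that the process on $I_*$ is within $o(1)$ of equilibrium after a time $|I_*|^{C_*}\log N\le N$. This equilibrium is $\pi$ conditioned on an event containing $\xi_{\max}$, so it gives mass at least $\pi(\xi_{\max})$ to $\xi_{\max}$.

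We have built a scheme of duration $T\le C(k\tau_0+\sU')$ which, by \eqref{top}, ends at $\xi_{\max}$ with probability at least $\pi(\xi_{\max})/2\ge c$. Proposition \ref{pr:censor} gives $\tmix\le CT$.\qed

\subsection{Proof of Proposition \ref{pr:sweep}}\label{sec:sweep}
Relabel $I$ as $\lint1,L\rint$ and let $b=L-a\ge a$. We may assume that $a\ge2\ell$, since otherwise \eqref{left} is trivial.

\smallskip\noindent\emph{The cells.}
Cut $I$ into blocks of length $\ell$, except for the first block, whose length is in $[\ell,2\ell)$. Call a block \emph{special} if it is one of the first or last $\lceil2a/\ell\rceil+1$ blocks, or if it or the next block contains a deep site. Each special block forms a cell.

Let $\Theta=R^2\ell\tau$. We group each maximal run of non-special blocks into cells, from left to right, closing a cell as soon as its sum of $t_x$ reaches $\Theta$ or the run ends. Denote the cells by $(y_{i-1},y_i]$, $1\le i\le n$. Then
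\begin{equation}\label{ncells}
n\le\cT/\Theta+C\big(\nu(\tau)+a/\ell+1\big).
\end{equation}
For $i<n$, consider the window $I_i=(y_{i-1},y_i+\ell]\subset(y_{i-1},y_{i+1}]$. If cell $i$ is special, then $|I_i|\le3\ell$. Otherwise $I_i$ has no deep site, and $\sum_{I_i}t_x\le\Theta+2\ell\tau/\alpha$ because $t_x\le\tau/\alpha$ at non-deep sites.

\smallskip\noindent\emph{The target profile.}
Let $m=\lfloor c_1\ell/4\rfloor$ and $\Delta=\lceil\ell^{2/3}\rceil\le m$. For $0\le i\le n$ and $s\ge0$, set
$$g_s(i)=\max\big\{a+(m+\Delta)i-ms,\ \ \Delta i,\ \ a-(\ell-\Delta)(n-i)\big\}.$$
The increments of $g_s$ in $i$ lie in $[\Delta,\ell-\Delta]$. Checking the three terms separately, and using $2m+2\Delta\le\ell$, we find that
\begin{equation}\label{super}
g_{s+1}(i)\ge\max\{g_s(i-1),\ g_s(i+1)-\ell\}+\Delta .
\end{equation}
The scheme proceeds in rounds of duration $(1+C/R)\Theta$. We show by induction that after round $s$, unless a failure has occurred,
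\begin{equation}\label{induc}
h(y_i)\le g_s(i)\qquad\text{for all } i\equiv s \pmod 2 .
\end{equation}
This holds for $s=0$. For $i\in\{0,n\}$ the inequality holds at all times.

\smallskip\noindent\emph{Round $s+1$.}
Replace the configuration by the smallest one that satisfies \eqref{induc}. It has $h(y_i)=\min(y_i,a,g_s(i))$ for $i\equiv s$ and for $i\in\{0,n\}$, and between two consecutive such points its particles are packed to the left. The windows $I_i$ with $i\equiv s+1$ and $0<i<n$ are disjoint, and each of them is in its minimal configuration. Let them evolve separately, all other bonds being blocked.

If cell $i$ is special, Proposition \ref{pr:sort} bounds the final defect in $I_i$ by $\Delta$. By \eqref{defect}, this implies
$$h(y_i)\le\max\{h(y_{i-1}),\ h(y_i+\ell)-\ell\}+\Delta\le\max\{g_s(i-1),\ g_s(i+1)-\ell\}+\Delta .$$

If cell $i$ is not special, then $y_{i-1}\ge a$ and $(\ell-\Delta)(n-i-1)\ge a$. At the start of the round we therefore have $h(y_{i\pm1})=\min(a,g_s(i\pm1))$, and the third term in $g_s(i\pm1)$ can be dropped. So $I_i$ carries at most $2(m+\Delta)\le c_1\ell$ particles. By Proposition \ref{pr:transport} they all leave cell $i$, which gives $h(y_i)=h(y_{i-1})\le g_s(i-1)$.

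In both cases \eqref{super} completes the induction. Each window fails with probability at most $N^{-5}$ in each round.

\smallskip\noindent\emph{End of the scheme.}
We stop after $s_*=\lceil(a+(m+\Delta)n)/m\rceil$ rounds, when the first term in $g_{s_*}$ is nonpositive for every $i$. The total failure probability is at most $ns_*N^{-5}\le N^{-2}$. Since $\Delta/m\le1/R$ for large $N$, \eqref{ncells} gives the duration \eqref{duration}.

From the cell containing $b$ onwards, all cells have length $\ell$. So there is $i\equiv s_*$ with $b\le y_i<b+2\ell$, and then $\ell(n-i)>a-2\ell$. Thus
$$\delta=h(b)\le h(y_i)\le g_{s_*}(i)\le\Delta n+2\ell .$$
Together with \eqref{ncells}, this proves \eqref{left}.\qed

\section{Cutoff}\label{sec:cutoff}

Part (b) of Theorem \ref{th:cutoff} follows by comparing the first bound of Proposition \ref{pr:lower} with the bound $\tmix\le CN^{1/\gl}$ of Theorem \ref{th:main}. We now prove (a), so that $\gl>1$ and $k\tau_0=o(N)$.

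\subsection{The lower bound}
In the coupling by clocks, the first particle of the process started from $\xi_{\min}$ stays to the left of, or level with, a single particle started at $1$. The latter is obtained from the walk on $\bbZ$ by erasing the finite time spent to the left of $1$. By the law of large numbers \cite{Sol}, it needs a time $(1+o(1))N/v$ to reach $N-k-q=N-o(N)$. By \eqref{equil}, $d((1-\gep)N/v)\to1$ in probability.

\subsection{The upper bound}
We keep the parameters of Section \ref{sec:iter}. There, the successive passages were made one after the other. We now let them follow each other closely, so that the travel time is paid only once.

Fix an integer $R\ge J+2$, and let $z_i=i\lfloor N/R\rfloor$. Put $r'_j=r_j$ for $j\le J$, and $r'_{J+1}=0$. For $0\le j\le J$ and $1\le i\le R-1-j$, we perform in round $i+2j$ an operation $(i,j)$ which ensures that
\begin{equation}\label{wave}
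h(z_i)\le(i/R)\,r'_{j+1}.
\end{equation}
Operations $(i-1,j)$ and $(i+1,j-1)$ belong to the previous round. They provide
$$h(z_{i-1})\le\frac{i-1}R\,r'_{j+1},\qquad h(z_{i+1})\le r_j.$$
The first bound is trivial if $i=1$, and the second if $j=0$.

At the start of each round, replace the configuration by the smallest one satisfying the bounds of the previous round. The intervals $(z_{i-1},z_{i+1}]$ used in a given round are disjoint. The one used by operation $(i,j)$ carries $a\le r_j=o(N)$ particles, packed to the left.
\begin{itemize}
\item If $j<J$, apply Proposition \ref{pr:sweep} to $(z_{i-1},z_i+a]$ with $\tau=\tau_j$. By \eqref{gain}, it leaves at most $r_{j+1}/R$ particles in $(z_{i-1},z_i]$.
\item If $j=J$, apply Proposition \ref{pr:transport} to $(z_{i-1},z_i+\ell^6]$, with $\ell^6$ in place of $\ell$ and with $\tau$ given by \eqref{maxAB}. By \eqref{rJ} it applies, and it leaves no particle in $(z_{i-1},z_i]$.
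\end{itemize}
This proves \eqref{wave}, with a total failure probability $o(1)$.

We have $t_x=\sum_{u\le x}\go_u^{-1}\prod_{u<z\le x}\rho_z$, so $\bbE[t_x]=1/v$. By the ergodic theorem, the sum of $t_x$ over each of the above intervals is $(1+o(1))N/(Rv)$. For $j<J$, the quantities $r_j\tau_j$, $\ell\tau_j$ and $\ell\tau_j\nu(\tau_j)$ are $o(N)$, the last one in probability by \eqref{nu}. So is $\ell^6N^{1/\gl}(\log N)^2$. We may therefore give each round the duration $(1+C/R)N/(Rv)$.

After $R-1+J$ rounds, all the particles are to the right of $z_{R-1-J}$, in an interval of length at most $(J+2)N/R$. By Theorem \ref{th:main} and \eqref{top}, we may assume that the process on this interval is within $\gep\pi(\xi_{\max})$ of its equilibrium after a further time $CN/R$. Proposition \ref{pr:censor} then shows that, for some $T\le(1+C/R)N/v$,
$$f_T(\xi_{\max})=\frac{P_T(\xi_{\min},\xi_{\max})}{\pi(\xi_{\max})}\ge1-2\gep .$$
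Since $f_T$ is non-increasing, $\mu_T\ge(1-2\gep)\pi$. Hence
$$d(T+s)\le\bP(T_{\max}>T+s)\le2\gep+\bP_\pi\big(\xi_{\max}\text{ is not visited in }[0,s]\big).$$
Let $r$ be as in \eqref{top}. From any state of $\cA_r$, the process visits $\xi_{\max}$ within one unit of time with probability at least some $c(r,\alpha)>0$. By Markov's inequality, with probability at least $1-2\gep$, the stationary process is in $\cA_r$ at half or more of the times $0,1,\dots,s-1$. Thus
$$d(T+s)\le4\gep+(1-c(r,\alpha))^{s/2}\le5\gep$$
for an integer $s$ independent of $N$. The constant $C$ does not depend on $R$. Letting $N\to\infty$, then $R\to\infty$, and finally $\gep\to0$ concludes the proof.\qed

\end{document}
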